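\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title[Hermitian-Yang-Mills metrics under conifold transitions]{Existence and convergence of Hermitian-Yang-Mills metrics for arbitrary bundles under conifold transitions}
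\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider vector bundles on the threefolds $X_t$ obtained from a K\"ahler Calabi-Yau threefold $\hat X$ by a conifold transition, assuming only that they extend to a coherent sheaf over the nodal fiber. We first give a necessary and sufficient condition for the existence of Hermitian-Yang-Mills metrics with respect to the balanced metrics of Fu, Li and Yau. It holds whenever the limiting sheaf on $\hat X$ is stable, whatever its behavior along the contracted curves. We then show that the Hermitian-Yang-Mills connections converge as $t\to0$ whenever they exist, and we identify the limit.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Hermitian-Yang-Mills (HYM) metrics over the threefolds produced by a conifold transition: when they exist, and what becomes of them as the threefolds degenerate.

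Let $(\hat X,\omega)$ be a compact K\"ahler threefold with trivial canonical bundle. Let $\pi:\hat X\to X_0$ contract disjoint $(-1,-1)$-curves $C_1,\dots,C_l$, $l\ge1$, to nodes $p_1,\dots,p_l$. Under a condition of Friedman \cite{Fr}, $X_0$ is the central fiber of a smoothing $f:\cX\to\D$ over a disk. Reid \cite{Re} proposed that such transitions connect the moduli spaces of Calabi-Yau threefolds. The fibers $X_t$ are often non-K\"ahler, but Fu, Li and Yau \cite{FLY} constructed balanced metrics $\omega_t$ on them, converging to a metric $\omega_0$ on the smooth part $X_{0,sm}$ of $X_0$. The balanced condition and the HYM equation are two of the three equations in Strominger's system \cite{St}.

The HYM equation for $\omega_t$ has been solved in two situations. Chuan \cite{Ch} treated smoothings of a stable bundle on $\hat X$ with $c_1=0$ which is trivial near the $C_i$. Collins, Picard and Yau \cite{CPY} treated the tangent bundle; see also the survey \cite{Pi}. Both proofs glue in an explicit local solution near the vanishing spheres, and no such solution is available for a general bundle.

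We make no assumption on the bundles near the nodes. By a \emph{family} we mean a reflexive coherent sheaf $\cE$ on $\cX$ which is locally free outside $X_0$. We write $E_t=\cE|_{X_t}$ and call $\hat E=(\pi^*E_0)^{**}$ the \emph{limit} of the family. Every holomorphic vector bundle on $\cX\setminus\{p_1,\dots,p_l\}$ extends to a family \cite{Siu}, and $E_0$ is also allowed to be singular away from the nodes. Our first main theorem is the following.

\begin{theorem}\label{th:1}
Let $\cE$ be a family whose limit $\hat E$ is stable with respect to $\omega$. Then for all small $t\neq0$ the bundle $E_t$ is stable and admits a HYM metric $H_t$ with respect to $\omega_t$.

After multiplication by constants, the $H_t$ converge as $t\to0$ to a HYM metric $H_0$ with respect to $\omega_0$, smoothly on compact subsets of the part of $X_{0,sm}$ where $E_0$ is locally free. All local holomorphic sections of $\cE$ and of $\cE^*$ have locally uniformly bounded $H_t$-norms, also near the nodes.
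\end{theorem}

This contains the existence theorem of \cite{Ch} and, for $\cE=T_{\cX/\D}$, that of \cite{CPY}. Stability of $\hat E$ cannot be weakened to polystability, as an example in Section 3 shows. It is not a necessary condition either, because one can modify $\cE$ along $X_0$ without changing the $E_t$. The second theorem gives the exact condition. A \emph{base change} is a pullback by $t\mapsto t^m$, and slopes of sheaves on $\cX$ are defined in Section 2.3.

\begin{theorem}\label{th:2}
Let $\cE$ be any family.
\begin{enumerate}
\item[(a)] Each of the properties stable, semistable and polystable holds for $E_t$ either for all small $t\ne0$ or for no small $t\neq0$.
\item[(b)] $E_t$ is stable (resp.\ semistable) for small $t\ne0$ if and only if, after every base change, each saturated subsheaf $\cS\subset\cE$ with $0<\rk\cS<\rk\cE$ satisfies $\mu(\cS)<\mu(\cE)$ (resp.\ $\le$).
\item[(c)] $E_t$ admits a HYM metric for small $t\ne0$ if and only if, after some base change, $\cE$ is isomorphic outside $X_0$ to a direct sum of families of equal slope which satisfy the strict inequality in {\rm(b)}.
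\end{enumerate}
\end{theorem}

The third theorem describes the limit with no hypothesis on $\hat E$. By Theorem \ref{th:2}(c) it is enough to consider stable $E_t$. A \emph{model} of $\cE$ is a family contained in $\cE[t^{-1}]$ and equal to $\cE$ outside $X_0$.

\begin{theorem}\label{th:3}
Let $\cE$ be a family with $E_t$ stable for small $t\ne0$, and let $A_t$ be the HYM connection of $E_t$. Then $\cE$ has a model whose central fiber is semistable.

For any such model, let $\mathrm{Gr}$ be the graded sheaf of a Jordan-H\"older filtration of the central fiber. Put $G=\mathrm{Gr}^{**}$, and let $Z$ be the union of the nodes and the set where $\mathrm{Gr}$ is not locally free. Then $G|_{X_0\setminus Z}$ admits a tame HYM metric with respect to $\omega_0$, and all such metrics have the same Chern connection $A_0$. As $t\to0$, $A_t$ converges to $A_0$ modulo unitary gauge, smoothly on compact subsets of $X_0\setminus Z$.
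\end{theorem}

Here $\dim Z\le1$, and tameness is a mild growth condition along $Z$ defined in Section 4.2.

For degenerations of projective varieties, limits of HYM connections were characterized algebraically by Chen and Wentworth \cite{CW}. Related results on K\"ahler manifolds are in \cite{GSTW,Kl,Zh}. These works rest on an $L^2$ bound for the curvature, which is topological only when the metric is suitably closed. We have no such bound for $\omega_t$, and our proof does not use Uhlenbeck compactness. Delloque \cite{De} obtained convergence for varying balanced metrics on a fixed manifold when the graded sheaf is locally free. HYM metrics on a fixed singular space, for other background metrics, are constructed in \cite{CGN,Pan}.

Our proof combines the Uhlenbeck-Yau analysis of degenerate limits \cite{UY} with Langton's elementary modifications \cite{La}, which Toma \cite{To1} adapted to analytic spaces. The new ingredient is a model of $\cE^{\oplus r}$, $r=\rk\cE$, which is minimal in the sense of Proposition \ref{pr:model}. It supplies holomorphic frames of $E_t$ in which the HYM metric is bounded above and below. We do not construct the families $\cE$, we do not recover the finer asymptotics near the vanishing spheres that \cite{CPY} proves for the tangent bundle, and we do not address the anomaly equation.

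The paper is organized as follows. Section 2 collects background material. Theorem \ref{th:2} is proved in Section 3. Section 4 contains the analytic estimates. Theorems \ref{th:3} and \ref{th:1} are proved in Section 5, using a proposition whose proof occupies Section 6.

\section{Backgrounds}

\subsection{Conifold transitions}

The map $f$ is proper and flat, and it is a submersion away from the nodes. Near each node $\cX$ is given by
\[
z_1^2+z_2^2+z_3^2+z_4^2=t^m .
\]
We start from $m=1$, as in \cite{FLY,Ch,CPY}, and larger $m$ arise by base change. We shrink $\D$ whenever convenient. Near a point of $X_{0,sm}$ there are holomorphic coordinates $(\zeta,t)$ on $\cX$, and limits as $t\to0$ are taken in such charts. Compact subsets of $X_{0,sm}$ are identified with subsets of $X_t$ by a smooth family of embeddings. Constants denoted by $C$ are independent of $t$, and $a\simeq b$ means $C^{-1}b\le a\le Cb$.

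\begin{lemma}\label{lm:pic}
The space $\cX$ is locally factorial. For $t\neq0$ there are natural isomorphisms $\Pic X_t\cong\Pic\cX\cong H^2(X_0,\mathbb Z)$. The restriction $H^2(X_0,\mathbb R)\to H^2(X_{0,sm},\mathbb R)$ is injective.
\end{lemma}

\begin{proof}
An isolated hypersurface singularity of dimension four is factorial \cite[XI, 3.14]{SGA}.

A nonzero holomorphic $1$-form on $\hat X$ would be parallel for Yau's Ricci-flat metric, and would give a nowhere vanishing holomorphic vector field. But every section of $T\hat X|_{C_1}=\cO(2)\oplus\cO(-1)^{\oplus2}$ has a zero. Hence $H^1(\hat X,\cO)=0$, and $H^2(\hat X,\cO)=0$ by Serre duality. Nodes are rational singularities, so these groups vanish on $X_0$, and by semicontinuity on $X_t$ and $\cX$. Thus $\Pic=H^2(\,\cdot\,,\mathbb Z)$ on $X_t$ and on $\cX$. Up to homotopy, $\cX$ is $X_0$, which is obtained from $X_t$ by attaching $4$-cells. This gives the isomorphisms. The last claim holds because the link $S^2\times S^3$ of a node has $b_1=0$.
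\end{proof}

\subsection{The balanced metrics of Fu-Li-Yau}

We use only the following properties of the $\omega_t$. They are preserved by base change.
\begin{enumerate}
\item[(B1)] $d\omega_t^2=0$, and $\omega_t\to\omega_0$ smoothly on compact subsets of $X_{0,sm}$.
\item[(B2)] Near each node, $\omega_t\simeq\ddb|z|^{4/3}$ on $X_t$, including $t=0$.
\item[(B3)] For every line bundle $\cL$ on $\cX$, every $t\neq0$, and every smooth closed $(1,1)$-form $c$ on $\hat X$,
\[
\int_{X_t}c_1(\cL)\wedge\omega_t^2=\int_{\hat X}\pi^*c_1(\cL)\wedge\omega^2,\qquad
\int_{X_{0,sm}}c\wedge\omega_0^2=\int_{\hat X}c\wedge\omega^2 .
\]
\end{enumerate}
For (B1) see \cite{FLY} and \cite[\S3]{Ch}. Near the nodes $\omega_t$ is uniformly equivalent to the Candelas-de la Ossa metric \cite[\S2.3]{Ch}. That metric is asymptotically conical and scales with $t$ like $\ddb|z|^{4/3}$, which gives (B2).

Write $\Lambda\alpha=3\,\alpha\wedge\omega_t^2/\omega_t^3$ and $\Delta_t=\Lambda\ddb$. By (B1), $\Delta_t$ is formally self-adjoint. Property (B2) has the following consequences near a node:
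\begin{equation}\label{eq:node}
\Delta_t|z|^{4/3}\ge C^{-1},\qquad \int_{X_t\cap\{|z|<\rho\}}\omega_t^3\le C\rho^4 .
\end{equation}
In particular the volumes of the $X_t$ converge to that of $X_0$. A fixed smooth Hermitian form $\kappa$ on $\cX$ satisfies $\kappa\le C\omega_t$ on $X_t$. The form $\omega_0^3$ is comparable to a smooth volume form on $\hat X$, and smooth $2$-forms on $\hat X$ have $\omega_0$-norm $O(|z|^{-4/3})$.

We recall why (B3) holds. The construction in \cite{FLY} (see also \cite[\S2.3]{Ch}) gives a closed form $\Psi$, compactly supported in $X_{0,sm}$ and cohomologous to $\omega^2$ on $\hat X$, such that
\[
\omega_0^2=\Psi+d\beta_0,\qquad \omega_t^2=(\Psi_t+d\beta_t)^{2,2}+\theta_t+\bar\theta_t .
\]
Here $\Psi_t$ is $\Psi$ transported to $X_t$, $\beta_t$ is smooth, $\theta_t$ is $\partial$-exact, and near a node $\beta_0$ is a multiple of $d^c|z|^{4/3}\wedge dd^c|z|^{4/3}$. A closed $(1,1)$-form on $X_t$ therefore has the same pairing with $\omega_t^2$ as with $\Psi_t$. The first identity follows by homotopy invariance. The second follows from Stokes' theorem, since the boundary term on $\{|z|=\rho\}$ is $O(\rho^{8/3})$.

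\subsection{Degrees and families}

For a coherent sheaf $S$ on $X_t$, $t\neq0$, put $\deg S=\int c_1(S)\wedge\omega_t^2$. On $X_0$ put $\deg S=\int_{\hat X}c_1(\pi^*S)\wedge\omega^2$. The slope is $\mu(S)=\deg S/\rk S$, and stability, semistability and polystability have their usual meanings.

The degree is additive. It is unchanged if $S$ is altered on a set of dimension at most one, and it is positive on nonzero effective divisors. So a generically bijective map between torsion-free sheaves of equal degree is an isomorphism in codimension one. A torsion-free sheaf $S$ on $X_0$ and the sheaf $\hat S=(\pi^*S)^{**}$ have corresponding saturated subsheaves. Hence one is (semi)stable if and only if the other is.

Let $\cS$ be a reflexive sheaf on $\cX$. It is locally free outside a set of dimension at most one, and each $S_t=\cS|_{X_t}$ is torsion-free. By Lemma \ref{lm:pic}, $\det\cS$ is a line bundle, and it restricts to $\det S_t$. By (B3), $\deg S_t$ is independent of $t\in\D$. This defines $\deg\cS$ and $\mu(\cS)$. If $\cS\subset\cE$ is saturated, then $\cS$ is reflexive and $S_t\to E_t$ is injective for all $t$.

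A \emph{system of generators} of a coherent sheaf on $\cX$ consists of finitely many compact sets $K_\alpha$, whose interiors meet $X_0$ and cover it, together with finitely many sections generating the sheaf near each $K_\alpha$.

\subsection{The Hermitian-Yang-Mills equation}

A metric $H$ on a bundle $E$ over $X_t$ is HYM if
\[
i\Lambda F_H=\lambda_tI,\qquad \lambda_t=6\pi\mu(E)\Big/\int_{X_t}\omega_t^3 .
\]
We use the same definition for $t=0$, over an open set where the sheaf is locally free. In a family, $\lambda_t\to\lambda_0$. By the theorem of Li and Yau \cite{LY,LT}, for $t\ne0$ a HYM metric exists if and only if $E$ is polystable. On a stable bundle it is unique up to a constant factor.

Every local holomorphic section $e$ satisfies
\begin{equation}\label{eq:sub}
\Delta_t\log|e|_H^2\ge-\lambda_t,\qquad \Delta_t|e|_H^2\ge-\lambda_t|e|_H^2 .
\end{equation}
In a holomorphic frame, with $\omega_t=ig_{a\bar b}\,d\zeta^a\wedge d\bar\zeta^b$, the equation for the Gram matrix is
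\begin{equation}\label{eq:hym}
\Delta_tH=g^{a\bar b}\,\partial_aH\,H^{-1}\partial_{\bar b}H-\lambda_tH .
\end{equation}
Write $H=e^u\Pi$ with $\tr\Pi=1$. Taking the trace of \eqref{eq:hym} and using $\tr d\Pi=0$ gives
\begin{equation}\label{eq:Pi}
\Delta_tu=|\Pi^{-1/2}\bar\partial\Pi|^2-\lambda_t .
\end{equation}

We will also use the regularity theorem of Uhlenbeck and Yau \cite{UY,Po}, which is a local statement. If $\Pi\in W^{1,2}_{loc}$ is a field of orthogonal projections of constant rank with $(I-\Pi)\bar\partial\Pi=0$, then its image agrees almost everywhere with a meromorphic map to the Grassmannian.

\section{Stability of the bundles over $X_t$}

We begin with a version of Grothendieck's boundedness lemma which is uniform in $t$; compare \cite{To2}.

\begin{lemma}\label{lm:finite}
Let $\cG$ be a family and $d\in\mathbb R$. Only finitely many line bundles $\cL$ on $\cX$ with $\deg\cL\ge d$ admit a nonzero map $L_t\to G_t$ for some small $t\ne0$. Moreover, the subsheaves of $G_0$ of degree at least $d$ have only finitely many degrees.
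\end{lemma}

\begin{proof}
Take a system of generators $\xi_{\alpha i}$ of $\cG^*$, and cutoff functions $\chi_\alpha$ supported in $K_\alpha$ with $\sum\chi_\alpha^2=1$ near $X_0$. Given $0\neq\sigma:L_t\to G_t$ and a smooth metric $h$ on $L_t$, put
\[
\psi_\alpha=\log\sum_i|\xi_{\alpha i}\circ\sigma|_h^2,\qquad \psi=\log\sum_\alpha\chi_\alpha^2e^{\psi_\alpha}.
\]
On overlaps $|\psi_\alpha-\psi_\beta|\le C$, with $C$ independent of $t$ and $\sigma$. So $e^{\psi_\alpha-\psi}\le C$ on $K_\alpha$. As in Demailly's gluing lemma \cite{Dem}, convexity gives
\[
\ddb\psi\ \ge\ \sum_\alpha\chi_\alpha^2e^{\psi_\alpha-\psi}\,\ddb(\psi_\alpha+\log\chi_\alpha^2)\ \ge\ iF_h-C\kappa .
\]
This holds away from the zeros of $\sigma$, and hence as currents because $\psi$ is bounded above. Thus $T=\ddb\psi-iF_h$ is a closed current in the class $-2\pi c_1(L_t)$, and $T+C\kappa\ge0$. The mass of $T+C\kappa$ is
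\[
\int_{X_t}(T+C\kappa)\wedge\omega_t^2\le-2\pi d+C'.
\]
By Lemma \ref{lm:pic} and Poincar\'e duality, the real class $c_1(\cL)$ is determined by its pairings with finitely many closed $4$-forms compactly supported in $X_{0,sm}$. Transported to $X_t$, these forms are uniformly bounded, so their pairings with $T$ are bounded. Hence $c_1(\cL)$ lies in a finite subset of $H^2(X_0,\mathbb Z)=\Pic\cX$.

A subsheaf $S\subset G_0$ of rank $k$ gives a nonzero map $\det\hat S\to(\bigwedge^k\hat G)^{**}$. The same argument on $(\hat X,\omega)$ leaves finitely many possibilities for $c_1(\hat S)$.
\end{proof}

We will use Grauert's base change theorem in the following form. For a family $\cG$, the sheaf $f_*\cG$ is a vector bundle on $\D$, and its fiber at small $t\ne0$ is $H^0(X_t,G_t)$.

\begin{proposition}\label{pr:spread}
Let $t_j\to0$, $t_j\ne0$, and let $S_j\subset E_{t_j}$ be subsheaves of rank $k>0$ with degrees bounded below. Then after a base change there is a saturated subsheaf $\cS\subset\cE$ of rank $k$ with $\deg\cS\ge\deg S_j$ for infinitely many $j$.
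\end{proposition}

\begin{proof}
Let $\cG=(\bigwedge^k\cE)^{**}$. Each $S_j$ gives a nonzero map $\sigma_j:\det S_j\to G_{t_j}$ with decomposable values. By Lemmas \ref{lm:pic} and \ref{lm:finite}, we may assume that $\det S_j=L_{t_j}$ for a fixed line bundle $\cL$ on $\cX$. Put $W=f_*(\cL^{-1}\otimes\cG)$. The Pl\"ucker relations define a holomorphic, fiberwise quadratic map
\[
W\to f_*\big(\cL^{-2}\otimes{\textstyle\bigwedge^{k-1}}\cE\otimes{\textstyle\bigwedge^{k+1}}\cE\big)^{**}.
\]
Its zero set $Y\subset\mathbb P(W)$ is analytic and proper over $\D$, and it contains $[\sigma_j]$ for large $j$. So some holomorphic arc in $Y$ meets the central fiber without lying in it. After a base change this arc is a nonzero decomposable map $\sigma:\cL\to\cG$.

The sheaf $\cS=\{e\in\cE: e\wedge\sigma=0\}$ is saturated of rank $k$, and $\sigma$ factors through $\det\cS$. Restricting to a general fiber gives $\deg\cS\ge\deg\cL=\deg S_j$.
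\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
A subsheaf $\cS$ violating the inequality in (b) restricts to a subsheaf violating it on every fiber. Conversely, suppose that $E_{t_j}$ fails to be stable (resp.\ semistable) for a sequence $t_j\to0$. Then Proposition \ref{pr:spread}, applied along a subsequence, gives such an $\cS$. This proves (b), and (a) for stability and semistability.

Now suppose that $E_{t_j}$ is polystable for a sequence $t_j\to0$. We show by induction on the rank that $\cE$ decomposes as in (c). If infinitely many $E_{t_j}$ are stable, this follows from what we have proved. Otherwise $E_{t_j}$ has a nontrivial idempotent endomorphism for large $j$. By the base change theorem, one of these extends to an endomorphism $a$ of $\cE$.

The characteristic polynomial of $a$ has coefficients depending only on $t$. After a base change it factors as $\prod_i(\nu-\nu_i(t))^{r_i}$, with at least two holomorphic functions $\nu_i$ which take distinct values for small $t\ne0$. The families $\ker(a-\nu_i)^{r_i}$ split $\cE$ outside $X_0$. Over $t_j$, for large $j$, they are polystable of slope $\mu(\cE)$, so the induction hypothesis applies to them.

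Conversely, a decomposition as in (c) makes $E_t$ polystable for all small $t\neq0$. With the theorem of Li and Yau this proves (c) and the rest of (a).
\end{proof}

\begin{corollary}\label{co:stable}
If $\hat E$ is semistable, then so is $E_t$ for small $t\neq0$. Suppose in addition that each saturated $\hat S\subset\hat E$ with $0<\rk\hat S<\rk\hat E$ and $\mu(\hat S)=\mu(\hat E)$ has $c_1(\hat S)\cdot C_i\ne0$ for some $i$. Then $E_t$ is stable for small $t\neq0$. In particular this is so if $\hat E$ is stable.
\end{corollary}

\begin{proof}
Let $\cS$ be as in Theorem \ref{th:2}(b). Then $\mu(\cS)=\mu(S_0)\le\mu(\cE)$. If equality holds, $S_0$ agrees with its saturation in codimension one. So $\hat S$ is saturated in $\hat E$, and $\det\hat S=\pi^*\det\cS$ is trivial on every $C_i$.
\end{proof}

\noindent\textbf{Example.} On every conifold transition there is a family with polystable limit for which $E_t$ has no HYM metric. Take $m=1$, and let $\cE$ be the sheaf of vector fields $v$ on $\cX$ with $v(t)\in t\cO$. The local frames $\partial_{\zeta^a}$, $t\partial_t$ show that $\hat E=T\hat X\oplus\cO$, which is polystable by Yau's theorem. For $t\ne0$ there is an exact sequence $0\to TX_t\to E_t\to\cO\to0$ of bundles of degree zero.

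Suppose that $E_t$ is polystable for small $t\neq 0$. Then these sequences split, and the base change theorem gives a holomorphic vector field on $\cX$ transverse to the fibers for small $t\ne0$. Let $\Omega_t$ be a relative holomorphic volume form and $\Sigma_t$ a vanishing sphere. The flow of the vector field shows that $|\int_{\Sigma_t}\Omega_t|^2/|\int_{X_t}\Omega_t\wedge\bar\Omega_t|$ is constant. But this ratio is comparable to $|t|^2$, a contradiction. By Theorem \ref{th:2}(a), $E_t$ is polystable for no small $t\ne0$.

\section{Limits of HYM metrics over $X_0$}

In this section $t_j\to0$, $t_j\ne0$. We write $\Delta_j=\Delta_{t_j}$ and $\lambda_j=\lambda_{t_j}$.

\subsection{Uniform estimates}

On compact subsets of $X_{0,sm}$, the mean value and Harnack inequalities \cite[Theorems 8.17 and 8.18]{GT} hold uniformly by (B1). Near a node, \eqref{eq:node} allows us to apply the maximum principle to $u+C'|z|^{4/3}$. This gives, for fixed small $\rho$ and small $t\neq0$,
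\begin{equation}\label{eq:max}
\Delta_tu\ge-C\quad\Longrightarrow\quad\sup_{X_t\cap\{|z|\le\rho\}}u\le\sup_{X_t\cap\{|z|=\rho\}}u+C'.
\end{equation}

\begin{lemma}\label{lm:basic}
\begin{enumerate}
\item[(a)] Let $u_j$ be smooth and locally uniformly bounded above on a connected chart of $X_{0,sm}$, with $\Delta_ju_j\ge-C$ and $u_j\to u$ almost everywhere. Then either $u=-\infty$ almost everywhere, or $u_j\to u$ in $L^1_{loc}$.
\item[(b)] Let $U\subset\cX$ be open. Let $w_j=|e_j|^2$ be the squared norms of holomorphic sections over $U\cap X_{t_j}$ of HYM bundles whose constants $\lambda_j$ are bounded. If the $w_j$ are locally uniformly bounded and tend to $0$ almost everywhere on $U\cap X_{0,sm}$, then $w_j\to0$ uniformly on compact subsets of $U$.
\item[(c)] Let $h$ be a smooth metric on a line bundle $\cL$ over $\cX$, and let $x:\D\to\cX$ be a section through a point of $X_{0,sm}$. If $e^{\varphi_t}h$ is HYM on $L_t$ and $\varphi_t(x(t))=0$, then $|\varphi_t|\le C$ on $X_t$.
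\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u$ is finite on a set of positive measure, the weak Harnack inequality bounds $u_j$ in $L^{5/4}_{loc}$. Vitali's theorem then applies.

(b) Away from the nodes use \eqref{eq:sub} and the mean value inequality. Near a node apply \eqref{eq:max} to $\log w_j$.

(c) We have $|\Delta_t\varphi_t|\le C$. Let $M=\sup\varphi_t$. By \eqref{eq:max}, $\varphi_t\ge M-C$ at some point of the complement of the balls $\{|z|<\rho\}$. The Harnack inequality gives $M-\varphi_t\le C$ on this connected set, and \eqref{eq:max} for $-\varphi_t$ gives the same bound on the balls.
\end{proof}

The next estimate is proved by Donaldson's rescaling argument \cite{Do}.

\begin{lemma}\label{lm:int}
Let $H_j$ be solutions of \eqref{eq:hym} for $t=t_j$ on a fixed coordinate ball $B$, with $H_j\simeq I$ and $\lambda_j$ bounded. Then all derivatives of $H_j$ are uniformly bounded on smaller balls.
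\end{lemma}

\begin{proof}
By elliptic regularity it is enough to bound $\operatorname{dist}(\cdot,\partial B)|\nabla H_j|$. If this is unbounded, rescale around its maximum points. The $W^{2,p}$ estimates give a $C^1_{loc}$ limit $H$ on flat $\C^3$ which solves \eqref{eq:hym} with $\lambda=0$ and satisfies $H\simeq I$ and $|\nabla H|(0)=1$.

Now $\Delta H\ge0$ as a matrix. The averages of a bounded subharmonic function over large balls tend to its supremum. So the averages of $H$ tend to a constant matrix $\bar H\ge H$, and the averages of $|\bar H-H|$ tend to $0$. The function $\log\det H$ is bounded and harmonic, hence constant, and so it equals $\log\det\bar H$. Together with $H\le\bar H$ this forces $H=\bar H$, a contradiction.
\end{proof}

\subsection{Tame metrics}

Let $Z\subset X_0$ be an analytic set of dimension at most one which contains the nodes. Integrals and $L^p$ norms on $X_0$ are taken with respect to $\omega_0^3$. The logarithm of the modulus of a nonzero meromorphic function on an open subset of $\hat X$ lies in $L^3_{loc}$.

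\begin{lemma}\label{lm:stokes}
Suppose that $\varphi\in L^1_{loc}(X_0\setminus Z)$, $\varphi^+\in L^3$ and $\Delta_0\varphi\ge g$ on $X_0\setminus Z$, where $g$ is continuous and $g^-\in L^1$. Then $\int g\le0$.
\end{lemma}

\begin{proof}
There are cutoff functions $\chi_n\in C_c^\infty(X_0\setminus Z)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise, and $\|\Delta_0\chi_n\|_{L^{3/2}}\to0$. Indeed, cutting off at $|z|=\rho$ produces a Laplacian of size $\rho^{-4/3}$ on a set of volume $O(\rho^4)$. For fixed $\rho$, cutting off at distance $\epsilon$ from the rest of $Z$ produces derivatives of size at most $C\epsilon^{-2}$ on a set of volume $O(\epsilon^4)$. We take $\epsilon$ much smaller than $\rho$.

The function $\varphi_M=\max(\varphi,-M)$ lies in $L^3$, and Kato's inequality gives $\Delta_0\varphi_M\ge g\,1_{\{\varphi>-M\}}$. Hence
\[
\int_{\{\varphi>-M\}}\chi_n g\le\int\varphi_M\Delta_0\chi_n\to0 .
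\]
Apply Fatou's lemma as $n\to\infty$, and then as $M\to\infty$.
\end{proof}

Let $E$ be a torsion-free sheaf on $X_0$ which is locally free outside $Z$. We call a smooth metric $H$ on $E|_{X_0\setminus Z}$ \emph{tame} if near every point of $\hat X$ its Gram matrix in a meromorphic frame of $\hat E$ satisfies $\log^+|H|+\log^+|H^{-1}|\in L^3_{loc}$. The choice of frame does not matter.

\begin{proposition}\label{pr:tame}
If $E$ is semistable and has a tame HYM metric, then $E^{**}$ is polystable. Any two tame HYM metrics on $E$ have the same Chern connection.
\end{proposition}

\begin{proof}
Let $S\subset E$ be saturated of rank $k$ and slope $\mu(E)$. Enlarge $Z$ so that $S$ is a subbundle outside $Z$, with second fundamental form $\beta$. Write the induced metric on $\det\hat S$ as $e^\varphi h$, with $h$ smooth on $\hat X$. Then $\varphi^+\in L^3$ and
\[
\Delta_0\varphi=i\Lambda F_h-k\lambda_0+|\beta|^2 .
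\]
By (B3), $i\Lambda F_h-k\lambda_0$ has integral zero. So Lemma \ref{lm:stokes} gives $\beta=0$. The orthogonal projection onto $S$ is then holomorphic, and it extends to $E^{**}$ by Hartogs' theorem. This proves polystability.

For two tame HYM metrics $H$ and $H'$, let $s$ be the identity map, regarded as a section of $\Hom((E,H),(E,H'))$. This bundle has zero mean curvature, so
\[
\Delta_0\log(1+|s|^2)\ge|\nabla s|^2(1+|s|^2)^{-2}.
\]
Lemma \ref{lm:stokes} gives $\nabla s=0$.
\end{proof}

\subsection{Degenerate limits}

Let $\cG$ be a family. We call a sequence of metrics $H_j$ on $G_{t_j}$ \emph{bounded} if, for each local holomorphic section $e$ of $\cG$, the norms $|e|_{H_j}$ are uniformly bounded on compact subsets of the domain of $e$. It suffices to check this on a system of generators. The following proposition adapts the main step of \cite{UY}.

\begin{proposition}\label{pr:kernel}
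Let $H_j$ be a bounded sequence of HYM metrics on $G_{t_j}$. Then a subsequence converges in $L^1_{loc}$, on the part of $X_{0,sm}$ where $G_0$ is locally free, to a semidefinite form $H_\infty$. There is a saturated subsheaf $S\subset G_0$ with the following properties.
\begin{enumerate}
\item[(a)] $S$ is the kernel of $H_\infty$ almost everywhere.
\item[(b)] $\deg(G_0/S)\le\mu(\cG)\rk(G_0/S)$.
\item[(c)] If $e$ is a local section of $\cG$ and $e|_{X_0}$ lies in $S$, then $|e|_{H_j}\to0$ uniformly on compact subsets of the domain of $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:sub} and Caccioppoli's inequality, the bounded functions $|e|^2_{H_j}$ are bounded in $W^{1,2}_{loc}$. By polarization, a subsequence of $H_j$ converges in $L^1_{loc}$ and almost everywhere in each of countably many charts.

Let $k$ be the essential supremum of the rank of $H_\infty$. If $k=0$, take $S=G_0$; then (a) and (b) are trivial. Suppose that $k>0$. In a holomorphic frame write $\bigwedge^kH_j=e^{u_j}\Pi_j$ with $\tr\Pi_j=1$. The metric $\bigwedge^kH_j$ is HYM with constant $k\lambda_j$. By \eqref{eq:Pi}, Lemma \ref{lm:basic}(a) and connectedness, $u_j$ converges in $L^1_{loc}$ in every chart. Hence $H_\infty$ has rank $k$ almost everywhere, and $\Pi_j$ converges almost everywhere to an orthogonal projection $\Pi$ of rank one.

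Testing \eqref{eq:Pi} against cutoff functions bounds $\Pi_j^{-1/2}\bar\partial\Pi_j$ in $L^2_{loc}$. Since $0<\Pi_j\le I$, it follows that $\Pi_j\to\Pi$ weakly in $W^{1,2}_{loc}$. Also
\[
(I-\Pi)\bar\partial\Pi_j=(I-\Pi)\Pi_j^{1/2}\cdot\Pi_j^{-1/2}\bar\partial\Pi_j\to0\quad\text{in }L^1_{loc},
\]
so $(I-\Pi)\bar\partial\Pi=0$. By the Uhlenbeck-Yau regularity theorem, the image of $\Pi$ is a meromorphic line in $\bigwedge^kG_0^*$. This line gives the Pl\"ucker coordinates of $\ker H_\infty$. It is defined on the complement of a set of codimension at least two in $\hat X$, and it extends by Levi's theorem. This gives $S$ and (a).

Let $h$ be a smooth metric on $L=\det\widehat{G_0/S}$. Outside an analytic set of dimension at most one, $\bigwedge^kH_\infty$ is the pullback of a measurable metric $e^\varphi h$ on $L$. Let $\xi$ be a wedge product of $k$ local sections of $\cG$, with image $\bar\xi$ in $L$. Where $\bar\xi\neq0$, Lemma \ref{lm:basic}(a) gives
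\[
\log|\xi|_{H_j}^2\to\varphi+\log|\bar\xi|_h^2\quad\text{in }L^1_{loc}.
\]
So \eqref{eq:sub} implies $\Delta_0\varphi\ge i\Lambda F_h-k\lambda_0$. Near any point of $\hat X$ we can choose $\xi$ with $\bar\xi\not\equiv0$, and boundedness gives $\varphi\le C-\log|\bar\xi|^2_h$. Thus $\varphi^+\in L^3$. Lemma \ref{lm:stokes} and (B3) now give (b).

For every $k$, (c) follows from (a) and Lemma \ref{lm:basic}(b).
\end{proof}

\section{Convergence of the HYM connections}

\subsection{Models}

Let $\cE$ be a family of rank $r$ and slope $\mu$, with $E_t$ stable for small $t\ne0$. Suppose for the moment that $E_0$ is semistable. Let $Z$ be as in Theorem \ref{th:3}, and put $X^\circ=X_0\setminus Z$.

We call a torsion-free sheaf on $X_0$ \emph{regular} if it has a filtration whose quotients are torsion-free, stable of slope $\mu$, and locally free on $X^\circ$. This depends only on the restriction of the sheaf to $X^\circ$. Regular sheaves are semistable, extensions of regular sheaves are regular, and $E_0$ is regular.

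\begin{lemma}\label{lm:reg}
If $P$ is regular and $S\subset P$ is saturated of slope $\mu$, then $S$ and $P/S$ are regular. A morphism between regular sheaves has constant rank on $X^\circ$.
\end{lemma}

\begin{proof}
We use induction on the length of the filtration. Let $P_1$ be its first term. The sheaf $S\cap P_1$ is saturated in $P_1$, and it is zero or has slope $\mu$. So it is $0$ or $P_1$. In the second case apply the induction hypothesis to $S/P_1\subset P/P_1$.

In the first case $S$ embeds in $P/P_1$. By induction its saturation $\bar S$ and the quotient $(P/P_1)/\bar S$ are regular. On $X^\circ$ the sheaf $S$ is reflexive and agrees with $\bar S$ in codimension one, so $S=\bar S$ there. Then on $X^\circ$ the sheaf $P/S$ is an extension of $(P/P_1)/\bar S$ by $P_1$.

For a nonzero morphism of regular sheaves, it follows that the image and its saturation are regular, and that the latter is a subbundle on $X^\circ$. These two bundles agree in codimension one, hence everywhere on $X^\circ$.
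\end{proof}

Choose a section $x:\D\to\cX$ with $x_0=x(0)\in X^\circ$, and put $V=x^*\cE$. The family $f^*V^*\otimes\cE\cong\cE^{\oplus r}$ has a distinguished section along $x$, namely the identity $\iota$ of $V$. The following proposition is proved in Section 6.

\begin{proposition}\label{pr:model}
\begin{enumerate}
\item[(a)] A family whose fibers are semistable for small $t\ne0$ has a model with semistable central fiber.
\item[(b)] In the situation above, $f^*V^*\otimes\cE$ has a model $\cP$ such that $P_0$ is regular, $\iota$ is a section of $x^*\cP$ with $\iota(0)\neq0$, and no proper saturated subsheaf of $P_0$ of slope $\mu$ contains $\iota(0)$ in its fiber at $x_0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{th:3}}

By Proposition \ref{pr:model}(a) we may assume that $E_0$ is semistable. Fix a smooth metric $h$ on $\cL=\det\cE$, and scale the HYM metrics $H_t$ so that $\det H_t=h$ at $x(t)$. By Lemma \ref{lm:basic}(c),
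\begin{equation}\label{eq:det}
\det H_t\simeq h\quad\text{on }X_t .
\end{equation}
Let $t_j\to0$ be any sequence of nonzero numbers, and write $H_j=H_{t_j}$. We pass to subsequences freely.

\medskip
\noindent\emph{Step 1. A limit sheaf of rank $r$.} Take $\cP$ as in Proposition \ref{pr:model}(b), and a system of generators $\tau_{\alpha i}$ of $\cP$. For $t\ne0$ we have $P_t=\Hom(V_t,E_t)$, so the formula
\[
\|v\|_j=\max_{\alpha,i}\ \sup_{K_\alpha\cap X_{t_j}}|\tau_{\alpha i}(v)|_{H_j}
\]
defines a norm on $V_{t_j}$. By Auerbach's lemma there is a basis $v_1,\dots,v_r$ of $V_{t_j}$, depending on $j$, with
\begin{equation}\label{eq:auer}
\|v_a\|_j=1,\qquad\Big\|\sum_ac_av_a\Big\|_j\ge\max_a|c_a|\quad\text{for all }c\in\C^r .
\end{equation}
Define
\[
\rho_j:P_{t_j}^{\oplus r}\to E_{t_j},\qquad\rho_j(\tau_1,\dots,\tau_r)=\sum_a\tau_a(v_a).
\]
The semidefinite forms $\rho_j^*H_j$ are bounded on $\cP^{\oplus r}$ by \eqref{eq:auer}. On $P_{t_j}^{\oplus r}=(V_{t_j}^*)^{\oplus r}\otimes E_{t_j}$ they have the form $N_j\otimes H_j$, where $N_j$ is a constant semidefinite form. Adding a sufficiently small positive definite form to $N_j$ gives a HYM metric, and changes the norms of the generators by $o(1)$. So Proposition \ref{pr:kernel} applies to $\rho_j^*H_j$.

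We obtain a limit $H_\infty$ with kernel $S\subset P_0^{\oplus r}$. Put $E_\infty=P_0^{\oplus r}/S$. Since $\rho_j^*H_j$ has rank $r$, we have $\rk E_\infty\le r$. Proposition \ref{pr:kernel}(b) and the semistability of $P_0$ give $\deg E_\infty=\mu\rk E_\infty$. So $E_\infty$ is regular by Lemma \ref{lm:reg}.

For $c\in\C^r$, let $\phi_c:P_0\to E_\infty$ send $\tau$ to the class of $(c_1\tau,\dots,c_r\tau)$. If $\phi_c=0$, then Proposition \ref{pr:kernel}(c) gives $\|\sum c_av_a\|_j\to0$, and so $c=0$ by \eqref{eq:auer}. Thus for $c\ne0$ the kernel of $\phi_c$ is a proper saturated subsheaf of $P_0$, which is zero or has slope $\mu$. By Lemma \ref{lm:reg}, its fiber at $x_0$ is the kernel of $\phi_c$ at $x_0$. The choice of $\cP$ therefore gives $\phi_c(\iota(0))\ne0$.

So $c\mapsto\phi_c(\iota(0))$ embeds $\C^r$ linearly in the fiber of $E_\infty$ at $x_0$. Hence $\rk E_\infty=r$.

\medskip
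\noindent\emph{Step 2. Smooth convergence on $X^\circ$.} By \eqref{eq:det}, the holomorphic maps $\bigwedge^r\rho_j$, which take values in $L_{t_j}$, are locally uniformly bounded. By Montel's theorem they converge on $X^\circ$ to a holomorphic map $\delta:\bigwedge^r(P_0^{\oplus r})\to L_0$, and
\begin{equation}\label{eq:delta}
|\delta(\xi)|_h\simeq|\xi|_{H_\infty}\quad\text{almost everywhere.}
\end{equation}
So $\delta$ factors through a nonzero map $\det E_\infty\to L_0$. This extends over $\hat X$ by Hartogs' theorem. Both line bundles have degree $r\mu$, so the map has no zeros.

Let $y\in X^\circ$. Choose local sections $e_1,\dots,e_r$ of $\cP^{\oplus r}$ which induce a frame of $E_\infty$ near $y$. Then $\delta(e_1\wedge\dots\wedge e_r)\ne0$ near $y$. For large $j$, the sections $\rho_je_1,\dots,\rho_je_r$ therefore form a holomorphic frame of $E_{t_j}$ on a fixed ball around $y$. In this frame the Gram matrix of $H_j$ is bounded above, and by \eqref{eq:det} its determinant is bounded below. By Lemma \ref{lm:int}, the Gram matrices converge smoothly to that of $H_\infty$. By Cramer's rule, the transition matrices between such frames are ratios of values of $\bigwedge^r\rho_j$. Hence they converge to the transition matrices of $E_\infty$.

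Thus $H_\infty$ is a smooth HYM metric on $E_\infty|_{X^\circ}$. Over any compact subset of $X^\circ$, a partition of unity patches the frames into bundle isomorphisms under which the metrics and the connections converge smoothly. Polar decomposition makes these isomorphisms unitary.

The metric $H_\infty$ is tame. Indeed, near any point of $\hat X$, some $r$ generators of $\cP^{\oplus r}$ induce a meromorphic frame of $\hat E_\infty$. Its Gram matrix is bounded above. By \eqref{eq:delta}, its determinant is comparable to the squared modulus of a nonzero holomorphic function. By Proposition \ref{pr:tame}, $E_\infty^{**}$ is polystable.

\medskip
\noindent\emph{Step 3. Identification of the limit.} We use the classical description of limits of linear isomorphisms by complete collineations. Fix a system of generators of $\cE$. Let $M_k=M_k(j)$ be the largest $H_j$-norm, over the sets $K_\alpha\cap X_{t_j}$, of a wedge product of $k$ generators. Put $M_0=1$.

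Let $g_j$ be the matrix of the identity map of $E_{t_j}$, from a local frame of $\cE$ to a frame from Step 2. By Montel's theorem, $M_k^{-1}\bigwedge^kg_j$ converges on $X^\circ$ to a holomorphic map
\[
\gamma_k:{\textstyle\bigwedge^k}E_0\to{\textstyle\bigwedge^k}E_\infty .
\]
By Lemma \ref{lm:basic}(b) and the definition of $M_k$, we have $\gamma_k\not\equiv0$.

Let $y$ be a point where no $\gamma_k$ vanishes. The singular values $s_1\ge\dots\ge s_r$ of $g_j(y)$ satisfy $s_1\cdots s_k\simeq M_k$. So $s_k\simeq n_k:=M_k/M_{k-1}$, with constants depending on $y$. We may assume that each ratio $n_{k+1}/n_k$ converges. Let $k_1<\dots<k_{q-1}$ be the indices for which the limit is zero, and put $k_0=0$, $k_q=r$. These indices do not depend on $y$.

Passing to the limit in the singular value decomposition of $g_j(y)$ gives flags
\[
E_0|_y=A_0\supset\dots\supset A_q=0,\qquad0=B_0\subset\dots\subset B_q=E_\infty|_y,
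\]
with $\operatorname{codim}A_i=\dim B_i=k_i$. The map $\gamma_{k_i}(y)$ has rank one and induces an isomorphism $\det(A_0/A_i)\to\det B_i$. For $i<q$, the map $\gamma_{k_i+1}(y)$ induces an isomorphism
\begin{equation}\label{eq:coll}
\det(A_0/A_i)\otimes(A_i/A_{i+1})\to\det B_i\otimes(B_{i+1}/B_i).
\end{equation}

The spaces $A_i$ and $B_i$ are determined by $\gamma_{k_i}(y)$. The $\gamma_k$ extend to the reflexive hulls, so these spaces are the general fibers of saturated subsheaves $A_i\subset E_0$ and $B_i\subset E_\infty$. Since $E_0$ and $E_\infty$ are semistable and $\gamma_{k_i}\not\equiv0$,
\[
k_i\mu\le\deg(E_0/A_i)\le\deg B_i\le k_i\mu .
\]
Equality holds throughout, so $\det(E_0/A_i)\cong\det B_i$. Then \eqref{eq:coll} gives, outside a set of dimension at most one, a generically bijective holomorphic map $A_i/A_{i+1}\to B_{i+1}/B_i$. Both sheaves have slope $\mu$, so it is an isomorphism in codimension one. Hence $E_0$ and $E_\infty$ have the same Jordan-H\"older factors up to reflexive hull. As $E_\infty^{**}$ is polystable, $E_\infty^{**}\cong G$.

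We have found a tame HYM metric on $G|_{X^\circ}$. By Proposition \ref{pr:tame}, its connection $A_0$ is unique, and any two such metrics are related by a parallel automorphism. Every sequence $t_j\to0$ has a subsequence along which $A_{t_j}\to A_0$ modulo unitary gauge. So the convergence holds as $t\to0$. \qed

\subsection{Proof of Theorem \ref{th:1}}

By Corollary \ref{co:stable}, $E_t$ is stable for small $t\ne0$, so $H_t$ exists. Normalize it as above. Since $E_0$ is stable, we have $\mathrm{Gr}=E_0$, and $q=1$ in Step 3. Thus $n_1\simeq\dots\simeq n_r$, and $M_1^r\simeq M_r\simeq1$ by \eqref{eq:det}. This holds along a subsequence of any sequence $t_j\to0$, so the metrics $H_t$ are bounded on $\cE$. The same argument applies to $\cE^*$.

The map $\gamma_1$ is an isomorphism in codimension one, hence on all of $X^\circ$. So along a subsequence, $H_j$ converges smoothly in frames of $\cE$ to a tame HYM metric on $E_0|_{X^\circ}$. By Proposition \ref{pr:tame}, two such metrics differ by a holomorphic endomorphism of the stable sheaf $E_0^{**}$, which is a scalar. The normalization at $x_0$ fixes this scalar. Hence the whole family converges. \qed

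\section{Proof of Proposition \ref{pr:model}}

Let $\cP$ be a family and $S\subset P_0$ a saturated subsheaf, with quotient $Q$. The \emph{modification} of $\cP$ along $S$ is $\cP'=\ker(\cP\to Q)$. It is reflexive, because $\cP'^{**}/\cP'$ is a torsion subsheaf of the torsion-free $\cO_{X_0}$-module $Q$. So $\cP'$ is a model of $\cP$. There is an exact sequence
\begin{equation}\label{eq:mod}
0\to Q\to P_0'\to S\to0,
\end{equation}
whose first map is induced by multiplication by $t$.

Both parts of the proposition are proved by repeated modification. We write $\cP^{n+1}$ for the modification of $\cP^n$ along $S^n$, and $Q^n=P_0^n/S^n$. The following lemma, which is Langton's argument \cite{La,To1} with a marked vector added, shows that the process stops.

\begin{lemma}\label{lm:chain}
Suppose that for all large $n$ the sheaves $Q^n$ are nonzero, have the same rank and degree, and satisfy $S^{n+1}\cap Q^n=0$ in $P_0^{n+1}$. Then for some large $n$, after a base change, $Q^n$ extends to a quotient $\cQ$ of $\cP^n$ which is flat over $\D$, and $\mu(Q_t)=\mu(Q^n)$.

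Suppose also that all $P_0^n$ and $Q^n$ are locally free at $x_0$, and that $\iota$ is a section of every $x^*\cP^n$. Then $\cQ$ can be chosen so that $\iota$ maps to zero in $x^*\cQ$.
\end{lemma}

\begin{proof}
For large $n$ the maps $Q^n\to Q^{n+1}$ are injective, and they are isomorphisms in codimension one. So the $Q^n$ form an increasing sequence of subsheaves of their common reflexive hull. Since $X_0$ is compact, the sequence is stationary from some index $n$ on. In other words,
\[
t:\cP^{n+k}/\cP^{n+k+1}\to\cP^{n+k+1}/\cP^{n+k+2}
\]
is bijective for all $k\ge0$. Therefore $\cP^n/\cP^{n+k}$ is flat over $\C[t]/(t^k)$ for every $k$.

Let $D\to\D$ be the relative Douady space \cite{Pou}, the complex space which represents flat quotients of $\cP^n$. Under the additional hypotheses, replace $D$ near $[Q^n]$ by the closed subspace on which the image of $\iota$ vanishes. The quotients above define $\D$-morphisms $\operatorname{Spec}\C[t]/(t^k)\to D$ through $[Q^n]$ for all $k$. So $t$ is not nilpotent in the local ring of $D$ at $[Q^n]$. Hence there is a holomorphic arc through $[Q^n]$ on which $t\not\equiv0$, and this arc gives $\cQ$.

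By flatness, $\cQ$ is locally free wherever $Q^n$ is. So its singular set meets each nearby fiber in dimension at most one, and $\det\cQ$ restricts to $\det Q_t$. The slopes agree by (B3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:model}(a)]
Let $\cP^0$ be the given family, of slope $\mu$. If $P_0^n$ is not semistable, let $S^n$ be its maximal destabilizing subsheaf. Suppose that the process never stops. All nonzero subsheaves of $Q^n$ have slope less than $\mu(S^n)$. So \eqref{eq:mod} gives $\mu<\mu(S^{n+1})\le\mu(S^n)$, and equality implies $S^{n+1}\cap Q^n=0$.

We claim that $\deg S^n$ takes only finitely many values. This needs proof because $[\omega]$ need not be rational. Fix $n$ and put $\cM_i=\cP^0\cap t^{-i}\cP^n$. Let $A_i$ be the image of $\cM_i$ in $P_0^0$, and let $B_i$ be the image of $t^i\cM_i$ in $P_0^n$. These are finite filtrations, increasing and decreasing respectively, and
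\[
A_i/A_{i-1}\cong\cM_i/(\cM_{i-1}+t\cM_{i+1})\cong B_i/B_{i+1}.
\]
Subsheaves of $P_0^n$ have slope at most $\mu(S^0)$. Hence $\deg A_i=\deg P_0^n-\deg B_{i+1}\ge-C$, with $C$ independent of $n$. By Lemma \ref{lm:finite}, the pairs $(\rk A_i,\deg A_i)$ lie in a fixed finite set. So the number of $i$ for which $A_i/A_{i-1}$ has support of dimension at least two is bounded independently of $n$.

Let $T_i$, with $A_{i-1}\subset T_i\subset A_i$, correspond to $(S^n\cap B_i)/(S^n\cap B_{i+1})$. Then
\[
\deg S^n=\sum_i(\deg T_i-\deg A_{i-1}).
\]
The number of nonzero terms is bounded, each term is bounded above, and the sum is bounded below. So $\deg T_i$ is bounded below, and it lies in a fixed finite set by Lemma \ref{lm:finite}. This proves the claim.

It follows that $\mu(S^n)$ is eventually constant. From then on $S^{n+1}$ embeds in $S^n$, so the ranks are eventually constant too. Lemma \ref{lm:chain} gives quotients of the nearby fibers of slope $\mu(Q^n)<\mu$. This contradicts their semistability.
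\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:model}(b)]
Start with $\cP^0=f^*V^*\otimes\cE$. Suppose that $P_0^n$ is regular and that $\iota$ is a section of $x^*\cP^n$ with $\iota(0)\ne0$. Among the saturated subsheaves of $P_0^n$ of slope $\mu$ whose fiber at $x_0$ contains $\iota(0)$, let $S^n$ be one of least rank. If $S^n=P_0^n$, we take $\cP=\cP^n$.

Otherwise we modify along $S^n$. By Lemma \ref{lm:reg} and \eqref{eq:mod}, $P_0^{n+1}$ is regular. Since $Q^n$ is locally free at $x_0$, we have $x^*\cP^{n+1}=\ker(x^*\cP^n\to Q^n|_{x_0})$. So $\iota$ is a section of $x^*\cP^{n+1}$, and its value at $0$ maps to the nonzero vector $\iota(0)\in P_0^n|_{x_0}$.

Suppose that the process never stops. The saturation of the image of $S^{n+1}\to S^n$ has slope $\mu$ and contains $\iota(0)$ in its fiber, so it equals $S^n$. Hence $\rk S^{n+1}\ge\rk S^n$, with equality only if $S^{n+1}\cap Q^n=0$. The ranks are eventually constant, and Lemma \ref{lm:chain} applies.

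For some small $t\ne0$ we obtain a quotient $Q_t$ of $V_t^*\otimes E_t$, of positive rank and slope $\mu$, which is locally free at $x(t)$ and kills $\iota(t)$. The kernel of the map to $Q_t/\text{torsion}$ is a proper saturated subsheaf of slope at least $\mu$. Since $E_t$ is stable, this kernel is $W\otimes E_t$ for a proper subspace $W\subset V_t^*$. But the identity $\iota(t)\in V_t^*\otimes V_t$ does not lie in $W\otimes V_t$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CGN} J. Cao, P. Graf, P. Naumann, M. P\u aun, T. Peternell and X. Wu, \emph{Hermite-Einstein metrics in singular settings}, arXiv:2303.08773.
\bibitem{CW} X. Chen and R. Wentworth, \emph{A Donaldson-Uhlenbeck-Yau theorem for normal varieties and semistable bundles on degenerating families}, Math. Ann. 388 (2024), 1903--1935.
\bibitem{Ch} M.-T. Chuan, \emph{Existence of Hermitian-Yang-Mills metrics under conifold transitions}, arXiv:1012.3107.
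\bibitem{CPY} T. Collins, S. Picard and S.-T. Yau, \emph{Stability of the tangent bundle through conifold transitions}, Comm. Pure Appl. Math. 77 (2024); arXiv:2102.11170.
\bibitem{De} R. Delloque, \emph{Continuity of HYM connections with respect to metric variations}, arXiv:2403.16814.
\bibitem{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.
\bibitem{Do} S. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.
\bibitem{Fr} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986), 671--689.
\bibitem{FLY} J. Fu, J. Li and S.-T. Yau, \emph{Balanced metrics on non-K\"ahler Calabi-Yau threefolds}, J. Differential Geom. 90 (2012), 81--129.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
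\bibitem{GSTW} D. Greb, B. Sibley, M. Toma and R. Wentworth, \emph{Complex algebraic compactifications of the moduli space of Hermitian-Yang-Mills connections on a projective manifold}, arXiv:1810.00025.
\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{Kl} N. Klemyatin, \emph{Limiting properties of Hermitian-Einstein metrics under variation of the K\"ahler class}, arXiv:2611.03025.
\bibitem{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem{LY} J. Li and S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in Mathematical aspects of string theory, World Scientific, 1987, 560--573.
\bibitem{LT} M. L\"ubke and A. Teleman, \emph{The Kobayashi-Hitchin correspondence}, World Scientific, 1995.
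\bibitem{Pan} C.-M. Pan, \emph{Gauduchon metrics and Hermite-Einstein metrics on non-K\"ahler varieties}, arXiv:2503.02759.
\bibitem{Pi} S. Picard, \emph{Calabi-Yau threefolds across quadratic singularities}, arXiv:2501.19313.
\bibitem{Po} D. Popovici, \emph{A simple proof of a theorem by Uhlenbeck and Yau}, Math. Z. 250 (2005), 855--872.
\bibitem{Pou} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa 23 (1969), 451--459.
\bibitem{Re} M. Reid, \emph{The moduli space of 3-folds with $K=0$ may nevertheless be irreducible}, Math. Ann. 278 (1987), 329--334.
\bibitem{Siu} Y.-T. Siu, \emph{Extending coherent analytic sheaves}, Ann. of Math. 90 (1969), 108--143.
\bibitem{St} A. Strominger, \emph{Superstrings with torsion}, Nuclear Phys. B 274 (1986), 253--284.
\bibitem{To1} M. Toma, \emph{Properness criteria for families of coherent analytic sheaves}, arXiv:1710.01484.
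\bibitem{To2} M. Toma, \emph{Bounded sets of sheaves on relative analytic spaces}, arXiv:1906.05853.
\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.
\bibitem{Zh} K. Zhou, \emph{Algebraic limits of Hermitian-Yang-Mills connections on K\"ahler surfaces}, arXiv:2610.01221.
\end{thebibliography}

\end{document}
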